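\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}

\newcommand\C{\mathfrak{C}}
\newcommand\D{\mathfrak{D}}
\newcommand\real{\mathbb{R}}
\newcommand\Rp{\real_+}
\newcommand\creal{\overline{\real}_+}
\newcommand\upc{\mathord{\uparrow}}
\newcommand\dc{\mathord{\downarrow}}
\newcommand\diff{\smallsetminus}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\inter}{int}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title{A reflexivity theorem for semitopological cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the bidual of a semitopological cone, formed with weak$^*$upper topologies, is the sobrification of the cone in its weak topology. Hence a cone is reflexive if and only if its weak topology is sober, which answers a question of Keimel; a locally convex topological cone is reflexive if and only if it is sober. We also obtain a converse to Plotkin's Banach--Alaoglu theorem: the compact ordered cones whose points have small convex neighborhoods are dually equivalent to the continuous d-cones with an additive way-below relation.
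\end{abstract}

\maketitle

\section{Introduction}

A Hausdorff locally convex space can be recovered from its dual: each weak$^*$-continuous linear form on the dual is the evaluation at exactly one point. For the non-Hausdorff cones of Heckmann \cite{Hec96} and Keimel \cite{Kei08}, whose functionals are lower semicontinuous and take values in $[0,\infty]$, this can fail, already for the cone $\Rp$. Schr\"oder and Simpson \cite{SS06} found that it holds for the cone of lower semicontinuous functions on an arbitrary space. Keimel \cite[Question~5.1]{Kei15} asked for a characterization of all the semitopological cones for which it holds.

We call those cones \emph{reflexive}, and we answer the question. A semitopological cone is reflexive if and only if its weak topology is sober (Theorem~\ref{thm:main}). For a locally convex topological cone, this is equivalent to the sobriety of the given topology (Theorem~\ref{thm:lc}).

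\paragraph{Applications.}
It follows that every continuous d-cone and every dual cone is reflexive. Keimel raised the problem of the bidual a second time, for the cones that occur in the theory of Cuntz semigroups \cite{Kei17}. In that setting we find that the bidual is the round ideal completion.

Our main application concerns compact cones. The dual of a continuous d-cone with an additive way-below relation is a compact ordered cone \cite{Plo06,ERS11,Kei17}. We determine which compact ordered cones arise in this way: it is necessary and sufficient that every point have a base of convex neighborhoods. The result is a duality of categories (Theorem~\ref{thm:duality}), which assumes neither a cancellation law nor a lattice structure.

\paragraph{Related work.}
The Schr\"oder--Simpson theorem was reproved in \cite{Kei12,GL15,Kei15}. Those proofs have two steps. First, an element of the bidual is a supremum of evaluations; Keimel \cite{Kei15} established this for all cones, and we will use his result. Second, the evaluations below that element form a directed family. That step is specific to function spaces, and Keimel notes that he does not know how to generalize it. It is in fact false in general (Example~\ref{exa:notdirected}), and has to be replaced by irreducibility. A precedent for this is Heckmann's description of the point-continuous valuations, both as a dual cone and as the sobrification of the cone of simple valuations \cite{Hec96}.

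For a Cuntz semigroup with almost algebraic order, Robert \cite{Rob13}, building on \cite{ERS11}, identified the realification of the semigroup with a certain subcone of its bidual. Moodie and Robert \cite{MR23} obtained a duality for a class of lattice-ordered compact cones; this is the closest result to Theorem~\ref{thm:duality} that we know of. Two extreme cases of that theorem have classical counterparts. In the idempotent case, it is the correspondence between continuous lattices and compact semilattices with small semilattices, due to Lawson and to Hofmann and Stralka \cite[Section~VI-3]{GHK}. In the cancellative case, Lawson \cite{Law76} and Roberts \cite{Rob78} showed that a compact convex set with small convex neighborhoods embeds in a locally convex space.

Our method comes from Goubault-Larrecq and Jia's work on barycenters \cite{GLJ24}. To construct a point of a cone, they first construct a convex set, an element of a powercone, where existence is easy. They then show that the set comes from a point, because the functional it defines on the dual cone is linear \cite[Lemma~3.3]{GLJ24}. Their sets are compact and their functionals are minima. We apply the same idea to closed sets and suprema (Lemma~\ref{lem:key}), and then combine the two versions (Proposition~\ref{prop:mackey}). The duality theorem requires one more ingredient, a consequence of Carath\'eodory's theorem (Lemma~\ref{lem:skeleton}).

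\section{Cones, dual cones, sobriety}
\label{sec:prelim}

Background on domain theory and non-Hausdorff topology can be found in \cite{GHK,GL13}. The specialization preorder of a space is written $\leq$, and $\upc A$, $\dc A$ are the upward and downward closures of $A$. The closure of $\{x\}$ is $\dc x$. Compactness does not include any separation axiom.

A subset $A$ of a space $X$ is \emph{irreducible} if it is non-empty and meets $U\cap V$ whenever it meets two open sets $U$ and $V$. It is enough to check this for $U$, $V$ in a base. The \emph{sobrification} $X^s$ is the set of irreducible closed subsets of $X$, with open sets $\Diamond U=\{A\mid A\cap U\neq\emptyset\}$, for $U$ open in $X$. This is a $T_0$ space, and $\Diamond$ preserves unions and finite intersections. The space $X$ is \emph{sober} if $x\mapsto\cl\{x\}$ is a bijection from $X$ onto $X^s$.

Let $\Rp=[0,\infty[$ and $\creal=[0,\infty]$, with $0\cdot\infty=0$. Unless stated otherwise, they carry the Scott topology, so that continuous maps into $\creal$ are the lower semicontinuous ones. Such a map attains its minimum on every non-empty compact set.

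A \emph{cone} is a commutative monoid with an action of the semiring $\Rp$. A subset $A$ is \emph{convex} if $ax+(1-a)y\in A$ for all $x,y\in A$ and $a\in[0,1]$. A map $f$ from a cone to $\creal$ is \emph{homogeneous} if $f(ax)=af(x)$ for all $a\in\Rp$. It is \emph{linear}, resp.\ \emph{sublinear}, if it is also additive, resp.\ subadditive. We write $[f>1]$ for $\{x\mid f(x)>1\}$, and similarly $[f\leq1]$. If $f$ and $g$ commute with multiplication by all $a>0$, rescaling shows that
\begin{equation}
\label{eq:hom}
f\leq g\quad\Longleftrightarrow\quad [f>1]\subseteq[g>1].
\end{equation}

A \emph{semitopological cone} is a cone $\C$ with a $T_0$ topology for which addition and scalar multiplication are separately continuous. It is \emph{topological} if they are jointly continuous, and \emph{locally convex} if the convex open sets form a base. In a semitopological cone the operations are monotonic and $0$ is the least element. In particular $\upc A$ and $\dc A$ are convex when $A$ is.

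The \emph{dual cone} $\C^*$ consists of the lower semicontinuous linear maps $\Lambda\colon\C\to\creal$. It carries the \emph{weak$^*$upper topology}, the coarsest for which all the evaluations $\widehat x\colon\Lambda\mapsto\Lambda(x)$ are lower semicontinuous. We say that $\C$ is \emph{reflexive} if $x\mapsto\widehat x$ is a bijection from $\C$ onto $\C^{**}$. This is the property in Keimel's question. (It differs from reflexivity in the sense of \cite{KP09}, where the dual carries the Scott topology.)

The \emph{weak topology} on $\C$ is generated by the sets $[\Lambda>1]$, $\Lambda\in\C^*$. We write $\C_w$ for the resulting space, which need not be $T_0$. The weak topology is coarser than the given one, and has a base of convex sets.

\begin{exa}
\label{exa:cones}
We will refer to the following cones; see \cite[Section~2]{GLJ24} for details and sources.
\begin{enumerate}
\item A \emph{d-cone} is a cone with a directed-complete partial order for which both operations are Scott-continuous. It is \emph{continuous} if each $x$ is the directed supremum of the elements $x'\ll x$ way below it. In its Scott topology, a continuous d-cone is a sober, locally convex topological cone.
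\item Every dual cone is a sober, locally convex topological cone.
\item A complete lattice is a cone with $x+y=x\vee y$, $0=\bot$, and $ax=x$ for $a>0$. In its Scott topology, it is a locally convex semitopological cone.
\end{enumerate}
\end{exa}

We rely on two results of Keimel.

\begin{prop}[Theorem~9.1 of \cite{Kei08}]
\label{prop:sep}
Let $A$ be a non-empty convex subset of a semitopological cone $\C$, and $U$ be a convex open set disjoint from $A$. There is a $\Lambda\in\C^*$ such that $\Lambda\leq1$ on $A$ and $\Lambda>1$ on $U$.
\end{prop}

\begin{prop}[Theorem~4.3 of \cite{Kei15}]
\label{prop:sup}
Let $\C$ be a semitopological cone. Every lower semicontinuous sublinear map $\varphi\colon\C^*\to\creal$ is the pointwise supremum of the evaluations $\widehat x$ such that $\widehat x\leq\varphi$.
\end{prop}

\section{The reflexivity theorem}
\label{sec:main}

Let $\C$ be a semitopological cone. For a non-empty set $A\subseteq\C$ and a map $\varphi\colon\C^*\to\creal$, let
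\[
\sigma_A(\Lambda)=\sup_{x\in A}\Lambda(x),\qquad
A_\varphi=\{x\in\C\mid\widehat x\leq\varphi\}.
\]
The non-empty closed convex subsets of $\C$ are the elements of its \emph{lower powercone}. A point $x$ is represented there by $\dc x$, and $\sigma_{\dc x}=\widehat x$. The first lemma shows that every element of the bidual is represented in the powercone.

\begin{lem}
\label{lem:rep}
For every $\varphi\in\C^{**}$, the set $A_\varphi$ is non-empty, convex and weakly closed, and $\sigma_{A_\varphi}=\varphi$. For every irreducible subset $A$ of $\C_w$, $\sigma_A$ is in $\C^{**}$.
\end{lem}
\begin{proof}
The set $A_\varphi$ contains $0$, and is the intersection of the convex, weakly closed sets $\{x\mid\Lambda(x)\leq\varphi(\Lambda)\}$, $\Lambda\in\C^*$. The equality $\sigma_{A_\varphi}=\varphi$ is Proposition~\ref{prop:sup}.

As a supremum of evaluations, $\sigma_A$ is sublinear and lower semicontinuous. Let $\Lambda_1,\Lambda_2\in\C^*$, and let $r_1<\sigma_A(\Lambda_1)$ and $r_2<\sigma_A(\Lambda_2)$ be real numbers. Then $A$ meets the two weakly open sets $\{x\mid\Lambda_i(x)>r_i\}$, hence also their intersection. Therefore $\sigma_A(\Lambda_1+\Lambda_2)>r_1+r_2$. It follows that $\sigma_A$ is additive.
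\end{proof}

The next lemma is our counterpart of \cite[Lemma~3.3]{GLJ24}. Its proof uses a standard device of convex analysis, the separation of a diagonal from a product.

\begin{lem}
\label{lem:key}
Let $A$ be a non-empty convex subset of $\C$ such that $\sigma_A$ is linear. If $A$ meets two convex open sets $U_1$ and $U_2$, then it meets $U_1\cap U_2$.
\end{lem}
\begin{proof}
Pick $x_1\in A\cap U_1$ and $x_2\in A\cap U_2$, and suppose that $A\cap U_1\cap U_2$ is empty. With the product topology, $\C\times\C$ is a semitopological cone. In it, the non-empty convex set $\{(x,x)\mid x\in A\}$ is disjoint from the convex open set $U_1\times U_2$. By Proposition~\ref{prop:sep}, there is a $\Lambda\in(\C\times\C)^*$ such that $\Lambda(x,x)\leq1$ for every $x\in A$, and $\Lambda(x_1,x_2)>1$.

The maps $\Lambda_1=\Lambda(\cdot,0)$ and $\Lambda_2=\Lambda(0,\cdot)$ are in $\C^*$, and $\Lambda(x,y)=\Lambda_1(x)+\Lambda_2(y)$. Hence
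\[
\sigma_A(\Lambda_1+\Lambda_2)\leq1<\Lambda_1(x_1)+\Lambda_2(x_2)\leq\sigma_A(\Lambda_1)+\sigma_A(\Lambda_2),
\]
which contradicts the linearity of $\sigma_A$.
\end{proof}

\begin{thm}
\label{thm:main}
For every semitopological cone $\C$, the map $\sigma\colon A\mapsto\sigma_A$ is a homeomorphism from $(\C_w)^s$ onto $\C^{**}$, with inverse $\varphi\mapsto A_\varphi$. It sends the weak closure of $\{x\}$ to $\widehat x$. In particular, $\C$ is reflexive if and only if $\C_w$ is sober.
\end{thm}
\begin{proof}
By Lemma~\ref{lem:rep}, $\sigma$ takes its values in $\C^{**}$. The sets $\{\varphi\mid\varphi(\Lambda)>1\}$, $\Lambda\in\C^*$, form a subbase of $\C^{**}$. Their inverse images under $\sigma$ are the sets $\Diamond[\Lambda>1]$, which form a subbase of $(\C_w)^s$. Since that space is $T_0$, $\sigma$ is a topological embedding.

Let $\varphi\in\C^{**}$. By Lemma~\ref{lem:rep}, $A_\varphi$ is non-empty, convex and weakly closed, and $\sigma_{A_\varphi}=\varphi$ is linear. The weak topology has a base of sets that are convex and open in $\C$. By Lemma~\ref{lem:key}, $A_\varphi$ is therefore irreducible in $\C_w$. Thus $\sigma$ is surjective, with the stated inverse.

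The supremum of a weakly lower semicontinuous map over a set equals its supremum over the weak closure of that set. So $x\mapsto\widehat x$ is the canonical map $\C_w\to(\C_w)^s$ followed by $\sigma$. It is bijective exactly when the canonical map is.
\end{proof}

The weak topology may be strictly coarser than the given one, even on a locally convex cone. Nevertheless, the criterion can then be read off the given topology.

\begin{thm}
\label{thm:lc}
Let $\C$ be a locally convex semitopological cone. Then $\sigma$ is an order isomorphism from the set of convex irreducible closed subsets of $\C$, ordered by inclusion, onto $\C^{**}$. If $\C$ is topological, all its irreducible closed subsets are convex.

Hence a locally convex topological cone is reflexive if and only if it is sober, and in that case $x\mapsto\widehat x$ is an isomorphism of ordered cones.
\end{thm}
\begin{proof}
A non-empty closed convex set $A$ is weakly closed. Indeed, any $x\notin A$ has a convex open neighborhood disjoint from $A$, so Proposition~\ref{prop:sep} gives a set $[\Lambda>1]$ that contains $x$ and misses $A$. Irreducibility passes to coarser topologies. Thus every convex irreducible closed subset of $\C$ belongs to $(\C_w)^s$.

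Conversely, by Theorem~\ref{thm:main}, every element of $(\C_w)^s$ is $A_\varphi$ for some $\varphi\in\C^{**}$. That set is closed and convex. It is irreducible in $\C$ by Lemma~\ref{lem:key}, because the convex open sets form a base. The first claim follows, since a homeomorphism is an isomorphism of specialization orders.

Now let $\C$ be topological and $A$ be irreducible closed. Let $x,y\in A$, $a\in[0,1]$, and let $W$ be an open neighborhood of $ax+(1-a)y$. There are open sets $U\ni x$ and $V\ni y$ such that $aU+(1-a)V\subseteq W$. Pick $z\in A\cap U\cap V$. Then $z=az+(1-a)z$ is in $W$. So every such $W$ meets $A$, and $ax+(1-a)y\in A$.

The last claim follows because $\sigma_{\dc x}=\widehat x$ and $x\mapsto\widehat x$ is linear.
\end{proof}

\begin{exa}
\label{exa:appl}
Theorem~\ref{thm:lc} applies to the following cones.
\begin{enumerate}
\item Every continuous d-cone is reflexive, by Example~\ref{exa:cones}(1).
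\item Every dual cone is reflexive, by Example~\ref{exa:cones}(2). A dual cone carries its own weak topology, so $\C^{***}\cong\C^*$ as topological cones. With Theorem~\ref{thm:main}, this shows that the dual cones are, up to isomorphism, exactly the sober cones whose topology is the weak topology.
\item Suppose that a semitopological cone $\C$ is a \emph{c-space}, meaning that each point has a base of neighborhoods of the form $\upc x$. Up to a $T_0$ quotient, this covers the preCuntz cones of \cite{Kei17}. Then $\C$ is topological, and its sobrification is its round ideal completion \cite[Section~2]{Kei17}. It is also locally convex: given $x_0$ in an open set $U$, choose $x_{n+1}\in U$ with $x_n\in\inter(\upc x_{n+1})$; then $\bigcup_n\upc x_n$ is a convex open neighborhood of $x_0$ inside $U$. Hence $\C^{**}$ is order isomorphic to the round ideal completion of $\C$.
\end{enumerate}
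\end{exa}

In Section~\ref{sec:compact} we will meet linear maps on $\C^*$ that are not known in advance to be lower semicontinuous. To handle them we use compact convex sets, as in \cite{GLJ24}. For a non-empty compact convex set $Q\subseteq\C$, let $\tau_Q(\Lambda)=\min_{x\in Q}\Lambda(x)$. The following is a minimax argument of a familiar kind.

\begin{lem}
\label{lem:minimax}
Let $Q$ be a non-empty compact convex subset of a semitopological cone $\C$, and let $\varphi\colon\C^*\to\creal$ be sublinear. If $\tau_Q\leq\varphi$, then $\widehat x\leq\varphi$ for some $x\in Q$.
\end{lem}
\begin{proof}
Suppose not. After rescaling, for each $x\in Q$ there is a $\Lambda\in\C^*$ with $\varphi(\Lambda)\leq1<\Lambda(x)$. By compactness, there are $\Lambda_1,\dots,\Lambda_n\in\C^*$ such that $\varphi(\Lambda_i)\leq1$ for all $i$, and $\max_i\Lambda_i>1$ on $Q$. Since $\max_i\Lambda_i$ attains its minimum on $Q$, there is a real number $c>1$ such that $\max_i\Lambda_i\geq c$ on $Q$.

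The set $B=\{(\Lambda_1(x),\dots,\Lambda_n(x))\mid x\in Q\}\cap\real^n$ is convex and disjoint from $]-\infty,c[^n$. By separation in $\real^n$, there are numbers $a_i\geq0$ with sum $1$ such that $\sum_ia_it_i\geq c$ for every $t\in B$. (If $B$ is empty, any such numbers will do.) Choose $\epsilon\in{]0,1[}$ with $(1-\epsilon)c>1$, and let
\[
\Lambda=\sum_{i=1}^n\bigl((1-\epsilon)a_i+\epsilon/n\bigr)\Lambda_i.
\]
For $x\in Q$, we have $\Lambda(x)=\infty$ if some $\Lambda_i(x)$ is infinite, and $\Lambda(x)\geq(1-\epsilon)c$ otherwise. Thus $\tau_Q(\Lambda)>1$. But $\varphi(\Lambda)\leq1$ by sublinearity, a contradiction.
\end{proof}

We obtain an analogue of the Mackey--Arens theorem.

\begin{prop}
\label{prop:mackey}
Let $\C$ be a sober, locally convex topological cone. If a linear map $\varphi\colon\C^*\to\creal$ is a pointwise supremum of maps $\tau_Q$, with $Q$ non-empty, compact and convex, then $\varphi=\widehat x$ for a unique $x\in\C$.
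\end{prop}
\begin{proof}
For each of those sets $Q$, Lemma~\ref{lem:minimax} gives a point $x_Q\in Q$ such that $\tau_Q\leq\widehat{x_Q}\leq\varphi$. So $\varphi$ is a supremum of evaluations, hence is lower semicontinuous. Theorem~\ref{thm:lc} applies.
\end{proof}

\section{The duality theorem for compact cones}
\label{sec:compact}

A \emph{compact cone} is a cone $K$ with a compact Hausdorff topology and a partial order whose graph is closed, such that:
\begin{itemize}
\item $0$ is the least element;
\item addition is continuous and monotonic;
\item $(a,x)\mapsto ax$ is monotonic in $x$, and is continuous on ${]0,\infty[}\times K$, where $]0,\infty[$ has its usual topology.
\end{itemize}
Then $ax$ is monotonic in $a$ as well, and the closure of a convex set is convex. We say that $K$ \emph{has small convex sets} if every point has a base of convex neighborhoods, which need not be open.

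In this section, topological terms applied to $K$ refer to its Hausdorff topology. We write $K^\uparrow$ for $K$ with the topology of open upper sets. We use the following facts on compact ordered spaces \cite[Section~9.1]{GL13}.
\begin{itemize}
\item If $F$ is closed, so are $\upc F$ and $\dc F$. Hence every open neighborhood $O$ of an upper set contains an open upper neighborhood of it, namely $K\diff\dc(K\diff O)$. The same holds for lower sets.
\item $K^\uparrow$ is sober, its specialization order is the order of $K$, and its compact upper sets are the closed upper subsets of $K$.
\end{itemize}

The space $K^\uparrow$ is a topological cone. To see this, let $U$ be an open upper set. If $x+y\in U$, then $\upc x+\upc y\subseteq U$. By compactness, $\upc x$ and $\upc y$ have open neighborhoods whose sum is in $U$, and we may take them to be upper sets. If $ax\in U\neq K$, then $a>0$, and $bx\in U$ for some $b\in{]0,a[}$. The set $V=\{y\mid by\in U\}$ is then an open upper neighborhood of $x$, and ${]b,\infty[}\cdot V\subseteq U$.

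We write $\D_K$ for the cone $(K^\uparrow)^*$ of monotonic, lower semicontinuous linear maps on $K$, with the pointwise order and the \emph{Scott} topology. It is a d-cone, in which directed suprema are pointwise.

In the other direction, call a continuous d-cone $\C$ \emph{additive} if $x'\ll x$ and $y'\ll y$ imply $x'+y'\ll x+y$. Let $K_\C$ be the cone $\C^*$ with the pointwise order and the topology generated by the sets
\[
U_x=\{\Lambda\mid\Lambda(x)>1\},\qquad
V_x=\{\Lambda\mid\Lambda(y)<1\text{ for some }y\gg x\}\qquad(x\in\C).
\]
Note that $U_x$ and $V_x$ are disjoint. The next proposition is the Banach--Alaoglu theorem of \cite{Plo06}, in essentially the form of \cite[Theorem~4.8]{ERS11} and \cite{Kei17}. We recall the argument, since we need the precise statement.

\begin{prop}
\label{prop:BA}
For every additive continuous d-cone $\C$, $K_\C$ is a compact cone with small convex sets, and $K_\C^\uparrow=\C^*$ as topological cones. A net $(\Lambda_i)$ converges to $\Lambda$ in $K_\C$ if and only if
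\begin{equation}
\label{eq:conv}
\limsup_i\Lambda_i(x')\leq\Lambda(x)\leq\liminf_i\Lambda_i(x)\qquad\text{whenever }x'\ll x.
\end{equation}
\end{prop}
\begin{proof}
Multiplication by $r>0$ is an order isomorphism of $\C$, so it preserves $\ll$. Convergence therefore implies \eqref{eq:conv}, by considering the sets $V_{x'/r}$ and $U_{x/r}$. The converse follows from the interpolation property of $\ll$.

By \eqref{eq:conv}, the operations are continuous. If $\Lambda_i\leq\Lambda'_i$ and these nets converge to $\Lambda$ and $\Lambda'$, then $\Lambda(x')\leq\Lambda'(x)$ whenever $x'\ll x$, so $\Lambda\leq\Lambda'$. Hence the order is closed, and $K_\C$ is Hausdorff.

A universal net $(\Lambda_i)$ has a pointwise limit $\psi$ for the usual topology of $[0,\infty]$, and $\psi$ is linear and monotonic. Let $\Lambda(x)=\sup_{x'\ll x}\psi(x')$. This map is Scott-continuous and homogeneous. It is subadditive because every $z\ll x+y$ is below some $x'+y'$ with $x'\ll x$ and $y'\ll y$. It is superadditive because $\C$ is additive. As $\psi(x')\leq\Lambda(x)\leq\psi(x)$ for $x'\ll x$, the net converges to $\Lambda$. So $K_\C$ is compact.

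The sets $U_x$ are convex. If $\Lambda\in V_x$, choose $x\ll y'\ll y$ with $\Lambda(y)<1$. The convex set $\{\Lambda'\mid\Lambda'(y')<1\}$ is included in $V_x$ and contains the open neighborhood $V_{y'}$ of $\Lambda$. So $K_\C$ has small convex sets.

Every open subset of $\C^*$ is an open upper subset of $K_\C$. Conversely, let $U$ be an open upper set and $\Lambda\in U$. For each $\Lambda'\notin U$, we have $\Lambda\not\leq\Lambda'$, so there are $x'\ll x$ with $\Lambda'(x)<1<\Lambda(x')$. Then $\Lambda\in U_{x'}$ and $\Lambda'\in V_{x'}$. Finitely many such sets $V_{x'}$ cover the complement of $U$, and the intersection of the corresponding sets $U_{x'}$ lies in $U$.
\end{proof}

For the converse, we must produce linear functionals on a compact cone. Proposition~\ref{prop:sep} requires convex open upper sets, whereas we are only given convex neighborhoods of points. The following elementary lemma allows us to pass from the latter to the former. Let $\Delta_m$ be the simplex of probability vectors in $\real^m$, with its usual topology.

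\begin{lem}
\label{lem:skeleton}
Let $W$ be the union of $k\geq1$ closed convex subsets $W_1,\dots,W_k$ of a compact cone $K$, and let $N\subseteq K$. If $W$ contains every convex combination of at most $k+1$ points of $N$, then $W$ contains the convex hull $\conv N$.
\end{lem}
\begin{proof}
Suppose that $\sum_{l=1}^mr_lx_l\notin W$, where $x_l\in N$ and $r\in\Delta_m$. We may assume that every $r_l$ is positive. The map $b\colon\Delta_m\to K$, $s\mapsto\sum_ls_lx_l$, preserves convex combinations and is continuous at $r$. Hence each $b^{-1}(W_j)$ is a convex set whose closure does not contain $r$. Choose a linear form $\ell_j$ on $\real^m$ such that $\ell_j(s)>\ell_j(r)$ for all $s\in b^{-1}(W_j)$.

Let $\ell=(\ell_1,\dots,\ell_k)\colon\real^m\to\real^k$. The point $\ell(r)$ is in the convex hull of the images of the vertices of $\Delta_m$. By Carath\'eodory's theorem, $\ell(r)=\ell(s)$ for some $s\in\Delta_m$ with at most $k+1$ non-zero entries. Then $b(s)$ is in none of the sets $W_j$, contrary to the assumption.
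\end{proof}

\begin{prop}
\label{prop:normal}
Let $K$ be a compact cone with small convex sets. Let $F$ be a closed convex upper (resp.\ lower) set, and $O$ be an open set containing $F$. Then $F$ has a closed convex upper (resp.\ lower) neighborhood inside $O$, and also an open convex upper (resp.\ lower) neighborhood inside $O$. In particular, $K^\uparrow$ is locally convex.
\end{prop}
\begin{proof}
We may assume that $F$ is non-empty and that $O$ is an upper (resp.\ lower) set. Since $K$ is regular, each point of $F$ has a closed convex neighborhood inside $O$. Choose finitely many of them, $W_1,\dots,W_k$, whose interiors cover $F$. Let $G$ be an open upper (resp.\ lower) set with $F\subseteq G\subseteq\bigcup_jW_j$, and let $m=k+1$. We claim that there is an open set $N\supseteq F$ such that
\[
\sum_{l=1}^m a_lx_l\in G\qquad\text{for all }(a,x)\in\Delta_m\times N^m.
\]

In the upper case, $(a,x)\mapsto\sum_la_lx_l$ is continuous from $\Delta_m\times K^m$ to the topological cone $K^\uparrow$. It maps $\Delta_m\times F^m$ into $F\subseteq G$. Since $\Delta_m$ and $F$ are compact, $N$ exists.

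In the lower case, use the compactness of $F$ to find $\delta>0$ such that $(1+m\delta)F\subseteq G$. The map $(a,x)\mapsto\sum_l(a_l+\delta)x_l$ is continuous from $\Delta_m\times K^m$ to $K$, since its coefficients are positive. It maps $\Delta_m\times F^m$ into $(1+m\delta)F\subseteq G$. So it maps $\Delta_m\times N^m$ into $G$ for some open $N\supseteq F$. The claim follows, because $\sum_la_lx_l\leq\sum_l(a_l+\delta)x_l$ and $G$ is a lower set.

By Lemma~\ref{lem:skeleton}, $\cl(\conv N)\subseteq\bigcup_jW_j\subseteq O$. The upward (resp.\ downward) closure $F_1$ of $\cl(\conv N)$ is the required closed neighborhood. Repeating the construction gives such sets $F_n\subseteq O$ with $F_n\subseteq\inter F_{n+1}$, and $\bigcup_nF_n$ is the required open neighborhood. For the last statement, take $F=\upc x$.
\end{proof}

We can now describe the way-below relation of $\D_K$. Criteria of this form are used for cones of functionals in \cite{ERS11,Rob13}. For $g\in\D_K$, let $\overline g(x)=\inf_O\sup_{y\in O}g(y)$, where $O$ ranges over the open neighborhoods of $x$.

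\begin{lem}
\label{lem:cont}
Let $K$ be a compact cone with small convex sets. Then $\D_K$ is an additive continuous d-cone. For $f,g\in\D_K$, the following are equivalent:
\begin{enumerate}
\item[(i)] $g\ll f$;
\item[(ii)] $\cl[g>1]\subseteq[f>1]$;
\item[(iii)] $\overline g\leq\theta f$ for some $\theta\in{]0,1[}$.
\end{enumerate}
\end{lem}
\begin{proof}
Write $g\prec f$ for (ii). Suppose that $g\prec f$ and that $f\leq\sup_if_i$ for a directed family $(f_i)$. The compact set $\cl[g>1]$ is then included in some $[f_i>1]$, so $g\leq f_i$ by \eqref{eq:hom}. Thus (ii) implies (i).

We claim that for every closed convex set $Q\subseteq[f>1]$, there is a $g\prec f$ with $Q\subseteq[g>1]$. The set $A=[f\leq1]$ is a non-empty closed convex lower set, disjoint from the closed convex upper set $\upc Q$. By Proposition~\ref{prop:normal}, $A$ has a closed convex neighborhood $A'$ disjoint from $\upc Q$. By the same proposition, $\upc Q$ has an open convex upper neighborhood $U$ disjoint from $A'$. Proposition~\ref{prop:sep}, applied in $K^\uparrow$, gives $g\in\D_K$ with $g\leq1$ on $A'$ and $g>1$ on $U$. Then $\cl[g>1]\subseteq K\diff\inter A'\subseteq[f>1]$, which proves the claim.

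Taking singletons for $Q$ and using \eqref{eq:hom}, we see that $f$ is the pointwise supremum of $\{g\mid g\prec f\}$. This set contains $0$, and we check that it is directed. Let $g_1,g_2\prec f$ be non-zero, so that the closed convex sets $Q_i=\cl[g_i>1]$ are non-empty. Let
\[
Q=\upc\{ax_1+(1-a)x_2\mid a\in[0,1],\ x_1\in Q_1,\ x_2\in Q_2\}.
\]
This is a convex subset of $[f>1]$ that contains $Q_1$ and $Q_2$. It is the upward closure of a continuous image of $[0,1]\times Q_1\times Q_2$ in $K^\uparrow$, where $[0,1]$ has its usual topology. So it is compact in $K^\uparrow$, hence closed in $K$. The claim gives $g\prec f$ with $Q\subseteq[g>1]$, and $g_1,g_2\leq g$ by \eqref{eq:hom}.

Therefore $\D_K$ is continuous. Also, if $g\ll f$, then $g\leq g'\prec f$ for some $g'$, so (i) implies (ii).

Assume (ii). By compactness there is a $\theta\in{]0,1[}$ such that $\theta f>1$ on $\cl[g>1]$, a set that contains $[\overline g>1]$. Multiplication by $a>0$ is a homeomorphism of $K$, so $\overline g(ax)=a\overline g(x)$. Now (iii) follows from \eqref{eq:hom}. Conversely, $\overline g\geq1$ on $\cl[g>1]$, so (iii) implies (ii).

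Finally, $\overline{g_1+g_2}\leq\overline{g_1}+\overline{g_2}$, so $\D_K$ is additive by (iii).
\end{proof}

\begin{thm}
\label{thm:duality}
Let $\C$ be an additive continuous d-cone, and $K$ be a compact cone with small convex sets. The evaluation maps $\C\to\D_{K_\C}$ and $K\to K_{\D_K}$ are isomorphisms. They yield a dual equivalence between:
\begin{itemize}
\item additive continuous d-cones, with the Scott-continuous linear maps that preserve $\ll$; and
\item compact cones with small convex sets, with the continuous monotonic linear maps.
\end{itemize}
In particular, a compact cone is isomorphic to some $K_\C$ if and only if it has small convex sets, and $\C$ is then unique up to isomorphism.
\end{thm}
\begin{proof}
The two constructions map each class of objects to the other, by Proposition~\ref{prop:BA} and Lemma~\ref{lem:cont}. By Proposition~\ref{prop:BA}, $\D_{K_\C}$ is $\C^{**}$ as an ordered cone. The first evaluation map is therefore an isomorphism, by Theorem~\ref{thm:lc}.

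By Proposition~\ref{prop:normal}, $K^\uparrow$ is a sober, locally convex topological cone. The second evaluation map is therefore a linear order embedding, by Theorem~\ref{thm:lc} again. If $x_i\to x$ in $K$ and $g\ll f$ in $\D_K$, then Lemma~\ref{lem:cont} gives
\[
\limsup_ig(x_i)\leq\overline g(x)\leq f(x)\leq\liminf_if(x_i).
\]
So that map is continuous, by \eqref{eq:conv}. Since both spaces are compact Hausdorff, it remains to show that it is surjective.

Let $\varphi\colon\D_K\to\creal$ be linear and Scott-continuous. Given $f$ with $\varphi(f)>1$, choose $g\ll f$ with $\varphi(g)>1$, and let $Q=\cl[g>1]$. This set is convex and compact in $K^\uparrow$, and it is non-empty since $g\neq0$. By Lemma~\ref{lem:cont}, $\tau_Q(f)>1$. For every $h\in\D_K$ with $\tau_Q(h)>1$, we have $[g>1]\subseteq[h>1]$, so $g\leq h$, and therefore $\varphi(h)>1$. By \eqref{eq:hom}, $\tau_Q\leq\varphi$. As $f$ was arbitrary, \eqref{eq:hom} shows that $\varphi$ is the supremum of the maps $\tau_Q$ below it. By Proposition~\ref{prop:mackey}, applied to $K^\uparrow$, $\varphi=\widehat x$ for some $x\in K$.

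Both constructions act on morphisms by composition. If $u$ is Scott-continuous, linear and preserves $\ll$, then $\Lambda\mapsto\Lambda\circ u$ is linear and monotonic, and it is continuous by \eqref{eq:conv}. If $v$ is continuous, monotonic and linear, then $f\mapsto f\circ v$ is linear and Scott-continuous. It preserves $\ll$ by Lemma~\ref{lem:cont}, since $\cl[g\circ v>1]\subseteq v^{-1}(\cl[g>1])$. The evaluation maps are natural, which completes the proof.
\end{proof}

\begin{exa}
\label{exa:compact}
Here are the two extreme cases mentioned in the introduction.
\begin{enumerate}
\item A compact Hausdorff topological sup-semilattice $K$ with a least element is a compact cone, with $ax=x$ for $a>0$. Its convex subsets are its subsemilattices. The elements of $\D_K$ are the maps equal to $0$ on some set $\dc x$ and to $\infty$ elsewhere, so $\D_K$ is $K$ with the opposite order. We recover the fact that this order is a continuous lattice when $K$ has small semilattices.
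\item Let $B$ be a non-empty compact convex subset of a Hausdorff topological vector space $E$. Let $K(B)$ be the one-point compactification of the locally compact cone $\{(tb,t)\mid t\geq0,\ b\in B\}\subseteq E\times\real$. Make $\infty$ absorbing for addition and fixed by positive scalars, and let $x\leq y$ if $y=x+z$ for some $z$. This order is closed, as a continuous image of $K(B)^2$, and $K(B)$ is a compact cone. It has small convex sets when every point of $B$ has a base of convex neighborhoods in $B$, which is the hypothesis of \cite{Law76,Rob78}.
\end{enumerate}
\end{exa}

\section{Can the hypotheses be dropped?}
\label{sec:hyp}

Theorem~\ref{thm:main} applies to all semitopological cones. The equivalence between reflexivity and sobriety in Theorem~\ref{thm:lc} assumes joint continuity and local convexity. The next two examples show that neither can be omitted.

\begin{exa}
Consider a complete lattice $L$ as a locally convex semitopological cone, as in Example~\ref{exa:cones}(3). Its non-empty convex subsets are directed, so its non-empty closed convex subsets are the sets $\dc x$. By the first part of Theorem~\ref{thm:lc}, $L$ is reflexive. However, Isbell \cite{Isb82} constructed a complete lattice whose Scott topology is not sober.
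\end{exa}

\begin{exa}
Roberts \cite{Rob77} constructed a non-empty compact convex set $B$, in a Hausdorff topological vector space, with no extreme point. Let $K=K(B)$, and identify $B$ with $B\times\{1\}$. Then $K^\uparrow$ is a sober topological cone.

By Zorn's lemma, $B$ has a minimal non-empty closed face $F$, and $F$ has more than one point. Every $f\in(K^\uparrow)^*$ is constant on $F$: otherwise its minimum on $F$ would be finite, and the set where it is attained would be a smaller closed face. So $x\mapsto\widehat x$ is not injective, and $K^\uparrow$ is not reflexive. This also shows that Theorem~\ref{thm:duality} does not extend to all compact cones.
\end{exa}

Finally, irreducible sets cannot be replaced by directed sets in Theorems~\ref{thm:main} and~\ref{thm:lc}. The example is based on the valuation that gives mass $1$ to every cofinite subset of $\mathbb N$, which is studied in \cite{GLJ21}.

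\begin{exa}
\label{exa:notdirected}
Let $\C$ be the cone of finitely supported sequences in $\Rp$. For finite $F\subseteq\mathbb N$, let $\Lambda_F(x)=\sum_{n\notin F}x_n$. With the coarsest topology that makes these maps lower semicontinuous, $\C$ is a locally convex topological cone, whose specialization order is the pointwise order.

Every open set that meets the closed set $A=[\Lambda_\emptyset\leq1]$ contains the $n$th unit vector for all large $n$. So $A$ is irreducible, and $\varphi=\sigma_A$ is in $\C^{**}$. We have $A_\varphi=A$, and $\varphi(\Lambda_F)=1$ for every $F$.

Suppose that $\varphi$ is the pointwise supremum of a directed family of evaluations. The corresponding points form a directed subset of $A$. One of them, $x$, satisfies $\Lambda_\emptyset(x)>1/2$. Another one, $y$, satisfies $\Lambda_F(y)>1/2$, where $F$ is the support of $x$. Any upper bound $z$ of $x$ and $y$ has $\Lambda_\emptyset(z)>1$, so it lies outside $A$, a contradiction.
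\end{exa}

\section{Conclusion}

Theorem~\ref{thm:main} identifies the bidual of every semitopological cone, and so answers Keimel's question. On locally convex topological cones, sobriety is the only obstruction to reflexivity. Theorem~\ref{thm:duality} builds on this to turn the domain-theoretic Banach--Alaoglu theorem into a duality.

We leave two questions open.
\begin{itemize}
\item Every continuous d-cone $\C$, additive or not, can be recovered from $\C^*$. Is there an intrinsic description of the topological cones $\C^*$ that arise when additivity is dropped?
\item For which continuous d-cones $\C$ is every \emph{Scott}-continuous linear functional on $\C^*$ an evaluation, as required in \cite{KP09}? By Proposition~\ref{prop:mackey}, this happens exactly when every such functional is a supremum of maps $\tau_Q$. A criterion in terms of $\C$ alone would be preferable.
\end{itemize}

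\end{document}
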